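\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Excited Brownian Motion with Time-dependent Drift:\\
The Critical Exponent for Strong Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent We study the one-dimensional stochastic differential equation whose drift is a bounded function of time, of the current position and of the local time accumulated at that position. It always has a weak solution, which is unique in law. We show that Zvonkin's theorem on strong solutions does not extend to this equation, and that the critical H\"older exponent in time is $1/4$. Above it, pathwise uniqueness holds for all drifts which are measurable in the position and H\"older continuous of some positive order in the local time. Below it, there are drifts, H\"older continuous in all three variables, for which no strong solution exists.
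\end{abstract}
\hrule

\section{Introduction and Preliminaries}

We work on a complete probability space $(\Omega,\mathcal F,\Pp)$ with a filtration $\mathbb F$ satisfying the usual conditions. All processes whose local time appears are Wiener processes with a bounded adapted drift. Such a process $X$ has a jointly continuous occupation density $L^X(t,y)$, and we put $\Lambda^X_t:=L^X(t,X_t)$. The standard facts which we need are listed in the Appendix as (A.1)--(A.5).

The subject of this paper is the equation
\begin{equation}\label{sde}
X_t=x_0+B_t+\int_0^t\ph(s,X_s,\Lambda^X_s)\dd s ,
\end{equation}
where $B$ is a Wiener process and $\ph$ is a bounded Borel function on $[0,\infty)\times\R\times[0,\infty)$.

\begin{defi}
A \emph{solution} of Eq.~\eqref{sde} is a continuous $\mathbb F$-adapted process $X$ which satisfies \eqref{sde} with an $\mathbb F$-Wiener process $B$. It is \emph{strong} if it is adapted to the completed filtration of $B$. \emph{Pathwise uniqueness} means that two solutions with the same $x_0$, $\mathbb F$ and $B$ are indistinguishable.
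\end{defi}

For drifts which do not depend on time, Eq.~\eqref{sde} was introduced by J.R.~Norris, L.C.G.~Rogers and D.~Williams \cite{NRW} as a model of self-avoidance. O.~Raimond and B.~Schapira \cite{RS1}, \cite{RS2} named the solution \emph{excited Brownian motion}, described its long-time behaviour and obtained it as a limit of excited random walks. A.~Pilipenko \cite{Pil} derived the time-dependent equation, with uniformly continuous $\ph$, as such a limit.

In these papers the equation is solved in the weak sense, by Girsanov's theorem. This leaves open whether the solution is a function of the driving noise. If $\ph$ does not depend on the local time, the answer is positive for every bounded Borel function $\ph(t,x)$, by the theorem of A.K.~Zvonkin \cite{Zv}. For general bounded drifts depending on the past it is negative, by the example of B.S.~Tsirelson \cite{Ts}. Strong solutions are also known to exist for Brownian motion perturbed at its extrema (L.~Chaumont and R.A.~Doney \cite{CD}) and for coefficients which are Lipschitz functions of the occupation measure (V.~Tissot-Daguette \cite{TD}). These results do not cover Eq.~\eqref{sde}: moving a path by $\delta$ changes its local time by about $\sqrt\delta$, and $\Lambda^X$ is not a semimartingale (M.T.~Barlow \cite{Ba}). For the time-dependent equation we know of no published result in either direction. We prove the following

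\begin{theorem}\label{main}
(i) Suppose that $\ph$ is bounded and Borel and that, for some $\beta>1/4$ and $\alpha>0$,
\[
|\ph(t,x,l)-\ph(t',x,l')|\le C\bigl(|t-t'|^\beta+|l-l'|^\alpha\bigr)
\]
for all values of the arguments. Then Eq.~\eqref{sde} has a strong solution and pathwise uniqueness holds.

(ii) For every $\beta\in(0,1/4)$ there is a function $\ph$ with
\begin{equation}\label{rough}
|\ph|\le1,\qquad |\ph(t,x,l)-\ph(t',x',l')|\le 2\bigl(|t-t'|^\beta+|x-x'|^\beta+|l-l'|^{2\beta}\bigr),
\end{equation}
for which Eq.~\eqref{sde} with $x_0=0$ has no strong solution and pathwise uniqueness fails.
\end{theorem}

In particular, all bounded $\beta$-H\"older drifts admit strong solutions if $\beta>1/4$, and some do not if $\beta<1/4$. We do not decide the case $\beta=1/4$.

The paper is arranged as follows. Section \ref{s2} contains the main estimate, an $L^2$ bound for certain anticipating functionals of Brownian local time. In Section \ref{s3} we convert the drift into a stochastic integral. This is a version of Zvonkin's transformation, in the form called the It\^o--Tanaka trick in \cite{FGP}, with the whole local time profile as a state variable. Part (i) is proved in Section \ref{s4}, where we interpolate linearly between two solutions, as in \cite{GM}, and use the dyadic argument of Young integration \cite{Yo}. Part (ii) is proved in Section \ref{s5}. As in \cite{Ts}, the drift acts in stages which accumulate at time zero. Random drifts have been used to produce pathwise non-uniqueness in a different, Markovian setting by E.~Hess-Childs and K.~Rowan \cite{HR}.

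We fix an infinite-dimensional separable real Hilbert space $H$ and regard $\R$ as a subspace of it. For $f:[0,\infty)\to H$ and $\kappa\in(0,1]$, let $|f|_\kappa$ be the sum of $\sup|f|$ and the $\kappa$-H\"older seminorm of $f$. Then, for $c,c'\ge0$,
\begin{equation}\label{interp}
|f|_{\kappa/2}\le3|f|_\kappa,\qquad |f(\cdot+c)-f(\cdot+c')|_{\kappa/2}\le4|c-c'|^{\kappa/2}|f|_\kappa .
\end{equation}
We write $p_t$ for the heat kernel and
\[
h(t,a):=a(2\pi t^3)^{-1/2}e^{-a^2/2t}\,\ind_{\{t>0\}},\qquad a>0,
\]
for the first passage density. The constants $C$ and $c>0$ may change from line to line.

\section{An Estimate for Functionals of the Local Time}\label{s2}

In this section $X$ is an $\mathbb F$-Wiener process, $L=L^X$, and $D$ is a bounded progressively measurable process which vanishes whenever $|X|>1$. Let $\eta$ be a smooth even probability density supported by $[-1,1]$, and $\eta_\eps:=\eps^{-1}\eta(\cdot/\eps)$ for $\eps\in(0,1]$. We put
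\begin{equation}\label{defN}
N_t(y):=\int_0^tn_s(y)\dd X_s,\qquad n_s(y):=D_s\,\eta_\eps(X_s-y).
\end{equation}
Note that $N_t(y)=0$ for $|y|>2$.

Let $g:[0,1]\times\R\times\R\times[0,\infty)\to H$ be Borel. A Borel function $k$ is called a \emph{majorant} of $g$ if $|g(t,x,y,\cdot)|_\kappa\le k(y-x)$ for all $t,x,y$. We denote by $\|g\|_\kappa$ the infimum of the $L^2(\R)$-norms of the majorants, and set
\[
O_t(g):=\int_\R g\bigl(t,X_t,y,L(t,y)\bigr)N_t(y)\dd y .
\]
Although $N_t(y)$ is of order $\eps^{-1/2}$, this integral stays bounded as $\eps\to0$.

\begin{theorem}\label{core}
There is a constant $C_\kappa$, independent of $\eps$, $D$ and $g$, such that
\[
\E\int_0^1|O_t(g)|^2\dd t\le C_\kappa\|g\|_\kappa^2\;\E\int_0^1D_t^2\dd t .
\]
\end{theorem}

Before proving the theorem we give two lemmas. In the rest of this section, $C$ depends only on $\eta$.

\begin{lemma}\label{diag}
If $\|k\|_{L^2}\le1$, then
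\[
\E\int_0^1\!\!\int_\R k(y-X_t)^2N_t(y)^2\dd y\dd t\le\frac C\eps\,\E\int_0^1D_t^2\dd t .
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is bounded and that $D$ vanishes after time $1$. Fix $y$ and let $\theta(x):=\int e^{-|x-z|}k(y-z)^2\dd z$. Then $\theta-\theta''=2k(y-\cdot)^2$, $0\le\theta\le1$ and $|\theta'|\le1$. It\^o's formula for $e^{-t/2}\theta(X_t)N_t(y)^2$ gives
\[
\E\int_0^\infty e^{-t/2}k(y-X_t)^2N_t^2\dd t\le\E\int_0^\infty e^{-t/2}\bigl(n_t^2+2|n_tN_t|\bigr)\dd t\le C\,\E\int_0^1n_t(y)^2\dd t .
\]
It remains to integrate over $y$.
\end{proof}

Now let $g$ have a bounded majorant $k$ with $\|k\|_{L^2}\le1$. For $\tau\in(0,1]$ we introduce the two-point function
\[
\Theta:=\E_x\bigl\langle g(t,X_\tau,y,l+L(\tau,y)),\;g(t,X_\tau,y',l'+L(\tau,y'))\bigr\rangle ,
\]
where $\E_x$ refers to a Wiener process started at $x$. As a function of $(\tau,x)$, it solves the heat equation for $x\notin\{y,y'\}$. The next lemma separates the variables $l$ and $(y',l')$ in its derivative.

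\begin{lemma}\label{twopoint}
Let $0<|u|\le\eps$. There are $\sigma$-finite measures $m_\tau$ and $H$-valued functions $A_{\tau,\omega}(t,x,l)$ and $G_{\tau,\omega}(t,x,y',l')$, measurable in all parameters, such that, at $y=x+u$,
\[
\ind_{\{2\eps<|y'-y|\le4\}}\,\partial_x\Theta=\int\langle A_{\tau,\omega},G_{\tau,\omega}\rangle\,m_\tau(\mathrm d\omega)
\]
and
\begin{equation}\label{cost}
\int_0^1\!\!\int\sup|A_{\tau,\omega}|\;\|G_{\tau,\omega}\|_{\kappa/2}\;m_\tau(\mathrm d\omega)\dd\tau\le C/\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Representations of this kind can be added. By symmetry it is therefore enough to treat $d:=y'-y\in(2\eps,4]$. Since $y'-x=d+u$, majorants may be expressed in terms of $d$. Put
\[
f(z,r):=g(t,z,y,l+r)-g(t,z,y,l),\qquad \tilde f(z,r'):=g(t,z,y',l'+r'),
\]
and split $\Theta=\Theta_1+\Theta_2$, where
\[
\Theta_1:=\E_x\langle g(t,X_\tau,y,l),\tilde f(X_\tau,L(\tau,y'))\rangle,\qquad
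\Theta_2:=\E_x\langle f(X_\tau,L(\tau,y)),\tilde f(X_\tau,L(\tau,y'))\rangle .
\]
Observe that $|f(y+w,r)|\le k(-w)\min(2,r^\kappa)$. In particular, paths which miss $y$ do not contribute to $\Theta_2$. Let $v:=|u|<d/2$. We represent in turn $\partial_x\Theta_1$, $\partial_x\Theta_2(y-v)$ and $\partial_x\Theta_2(y+v)+\partial_x\Theta_2(y-v)$.

\emph{Step 1.} The law of $(X_\tau,L(\tau,y'))$ is given by (A.4). At $X_\tau=x+w$, its derivative with respect to the starting point is a signed measure in $r'$ of total variation at most $C\tau^{-1}e^{-w^2/4\tau}$. Let $\omega=w$, with Lebesgue measure. Let $A=g(t,x+w,y,l)$, and let $G$ be the integral of $\tilde f(x+w,\cdot)$ against this signed measure. The inner integral in \eqref{cost} is then at most
\[
C\tau^{-1}\int k(u-w)e^{-w^2/4\tau}\dd w\le C\tau^{-3/4}.
\]

\emph{Step 2.} We start from $y-v$ and decompose the path at its last visit to $y$. The time spent below $y$ until $L(\cdot,y)$ reaches $r$ has the density $h(\cdot,v+r/2)$. It is independent of the excursions above $y$, and this part of the path does not visit $y'$. Hence
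\[
\Theta_2(y-v)=\int_0^\infty\!\dd r\int P_r(\mathrm ds,\mathrm dw,\mathrm dr')\,h(\tau-s,v+r/2)\,\langle f(y+w,r),\tilde f(y+w,r')\rangle .
\]
Here $s$ is the total duration of the completed excursions above $y$ and of the last, incomplete excursion, $y+w$ is the end point, and $r'$ is the local time at $y'$. The measure $P_r$ does not depend on $v$. Its $(s,w)$-marginal does not depend on $d$, and by (A.4) and (A.5) it satisfies $\int e^{-s/2}P_r(\mathrm ds,\mathrm dw)=e^{-r/2-|w|}\dd w$.

We differentiate in $v$ and take $\omega=(r,s,w)$, with the measure $\dd r\,P_r(\mathrm ds,\mathrm dw)$. Let $A=-\partial_ah(\tau-s,v+r/2)f(y+w,r)$, and let $G$ be the conditional mean of $\tilde f(y+w,r')$ given $\omega$. Then $\|G\|_{\kappa/2}\le3$. Since $\int_0^\infty|\partial_ah(t,a)|\dd t\le2/a$, the left-hand side of \eqref{cost} is at most
\[
C\int_0^\infty r^{\kappa-1}e^{-r/2}\dd r\int k(-w)e^{-|w|}\dd w\le C/\kappa .
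\]

\emph{Step 3.} We couple the paths from $y+v$ and $y-v$ by reflection until they meet at $y$. They contribute equally to $\Theta_2$ unless they first reach distance $d$ from $y$. Thus
\[
\Theta_2(\tau,y+v)-\Theta_2(\tau,y-v)=\int_0^\tau\pi_v(s)W(\tau-s)\dd s,\qquad W(\tau):=\Theta_2(\tau,y+d)-\Theta_2(\tau,y-d),
\]
with $\pi_v$ as in (A.5). We have to represent the same integral with $\pi_v$ replaced by $\pi_v':=\partial_v\pi_v$. The Laplace transform of $\pi'_v$ at $\mu^2/2$ is
\[
\frac{\mu\cosh\mu v}{\sinh\mu d}=\frac1d\prod_{j\ge1}\frac{1+\mu^2v^2/((j-\frac12)\pi)^2}{1+\mu^2d^2/(j\pi)^2}.
\]
Because $v<d/2$, each factor is the transform of a mixture of a point mass at zero and an exponential law. So $\pi_v'\ge0$ and $\int\pi_v'=1/d$.

To compute $W$, we start from $y\pm d$ with a fair random sign. Call a \emph{descent} a stretch of the path which begins when $|X-y|$ first equals $d$ after the end of the previous descent, and which ends at the next visit to $y$. The first descent begins at time $0$. Let $T_i$ be the end of the $i$th descent, $\xi_i=\pm1$ the side of $y$ on which it lies, and $\lambda_i$ its local time at its own starting level. The $\xi_i$ are independent fair signs, independent of $|X-y|$. The $\lambda_i$ are exponential with mean $2d$.

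Let $n$ be the number of descents completed by time $\tau$. Only $n\ge1$ contributes to $\Theta_2$, and then
\[
L(\tau,y')=\lambda_*+\sum_{i\le n}\lambda_i\frac{1+\xi_i}2,
\]
where $\lambda_*$, $X_\tau$ and $L(\tau,y)$ do not depend on $\xi_1,\dots,\xi_n$. Permuting the completed descents together with their signs preserves the law of the path. It changes none of $n$, $X_\tau$, $L(\tau,y)$ and $L(\tau,y')$. Consequently,
\[
W(\tau)=2\,\E\bigl[\xi_1\langle f,\tilde f\rangle\bigr]=2\,\E\Bigl[\Bigl\langle f,\ \frac1n\sum_{i\le n}\xi_i\,\tilde f\Bigr\rangle;\ n\ge1\Bigr].
\]
We first average over $\xi_1,\dots,\xi_n$. In doing so we may subtract from $\tilde f$ its value at $r'=\lambda_*+\frac12\sum\lambda_i$. By \eqref{interp} and the Cauchy--Schwarz inequality, the averaged second entry has, as a function of $l'$, a $|\cdot|_{\kappa/2}$-norm of at most
\[
C\,k(y'-X_\tau)\,\Xi_n^{1/2},\qquad \Xi_n:=\frac1n\Bigl(\sum_{i\le n}\lambda_i^2\Bigr)^{\kappa/2}.
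\]
We have $\|\Xi_j\|_{L^2}\le Cj^{-1}(jd^2)^{\kappa/2}$ and $\Pp(T_j\le1)\le Ce^{-jd}$. Between $T_j$ and $T_{j+1}$ the expected local time at any level is at most $3d$. The strong Markov property therefore yields
\begin{equation}\label{descents}
\int_0^1\E\bigl[k(y'-X_\tau)^2\,\Xi_n;\ n\ge1\bigr]\dd\tau\le Cd\sum_{j\ge1}j^{\kappa/2-1}d^\kappa e^{-jd/2}\le\frac C\kappa\,d^{1+\kappa/2}.
\end{equation}

Finally we integrate against $\pi_v'$ and disintegrate with respect to $\omega=(w,r)$, where $y+w$ is the end point and $r$ is the local time at $y$. By (A.4) and a comparison of Laplace transforms, the density of $\omega$ is
\[
p(\omega)=\int_0^\tau\pi_v'(s)\,h(\tau-s,d+|w|+r)\dd s=-\sum_{j\ge1}\sum_\pm\partial_ah(\tau,|w|+r+2jd\pm v).
\]
Hence $p\le C\bar p/d$, where $\bar p:=\tau^{-1}e^{-(|w|+r)^2/4\tau}$. We obtain a representation with Lebesgue measure $m_\tau$, with $A=f(y+w,r)$, and with a function $G$ whose majorant is $Ck(d-w)p(\omega)$ times the conditional mean of $\Xi_n^{1/2}$ given $\omega$. By \eqref{descents} and $\int\pi_v'=1/d$,
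\[
\int_0^1\!\!\int\frac{\|G\|_{\kappa/2}^2}{\bar p}\dd\omega\dd\tau\le\frac C\kappa\int_0^4z^{-2}z^{1+\kappa/2}\dd z\le\frac C{\kappa^2}.
\]
Moreover, $\int_0^1\int\sup|A|^2\,\bar p\dd\omega\dd\tau\le C\int_0^1\tau^{-1/2}\dd\tau$. The Cauchy--Schwarz inequality gives \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We normalize $\E\int_0^1D_t^2\dd t=1$. Let $q_\kappa$ be the maximum of $1$ and the supremum of $\E\int_0^1|O_t(g)|^2\dd t$ over $\|g\|_\kappa<1$. By Lemma \ref{diag}, $q_\kappa\le C/\eps$ for all $\kappa$. By the same lemma and truncation, it suffices to consider functions $g$ with a bounded majorant.

Write $|O_t(g)|^2$ as an integral over $(y,y')\in[-2,2]^2$. By Lemma \ref{diag}, the strip $|y-y'|\le2\eps$ contributes at most $C$. Outside this strip $n(y)n(y')=0$, so that
\[
N_t(y)N_t(y')=\int_0^t\bigl(n_s(y)N_s(y')+n_s(y')N_s(y)\bigr)\dd X_s .
\]
The conditional expectation of $\langle g(t,X_t,y,L(t,y)),g(t,X_t,y',L(t,y'))\rangle$ given $\mathcal F_s$ is $\Theta$, evaluated at $\tau=t-s$, $x=X_s$, $l=L(s,y)$, $l'=L(s,y')$. The bracket of this bounded martingale with $X$ is absolutely continuous. Its density is $\partial_x\Theta$, as we see by applying It\^o's formula on the excursions of $X$ away from $\{y,y'\}$. By symmetry, the region outside the strip thus contributes
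\[
2\,\E\int_0^1\!\dd t\int_0^t\!\dd s\;D_s\int\eta_\eps(u)\dd u\int\ind_{\{2\eps<|y'-y|\le4\}}\,\partial_x\Theta\;N_s(y')\dd y',\qquad y=X_s+u .
\]
We insert Lemma \ref{twopoint}. For fixed $u$, $\tau$ and $\omega$, the integral over $y'$ becomes $\langle A_{\tau,\omega},O_s(G)\rangle$, where $G$ is $G_{\tau,\omega}$ with its time variable shifted by $\tau$. The Cauchy--Schwarz inequality on $\Omega\times[0,1]$ and \eqref{cost} now show that
\[
q_\kappa\le C\kappa^{-1}q_{\kappa/2}^{1/2}.
\]
After $m$ iterations we have $q_\kappa\le(C/\eps)^{2^{-m}}\prod_{j<m}(C2^j/\kappa)^{2^{-j}}$. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Transformation of the Drift}\label{s3}

We fix $\beta\in(1/4,1/2)$ and $\kappa\in(0,1]$. Let $\mathcal G$ be the set of Borel functions $g:[0,\infty)\times\R\times[0,\infty)\to H$ such that
\[
|g(t,x,\cdot)|_\kappa\le1,\qquad|g(t,x,\cdot)-g(t',x,\cdot)|_\kappa\le|t-t'|^\beta .
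\]
Let $g\in\mathcal G$ and a terminal time $t$ be given. For $s\le t$, $a>0$ and a bounded continuous function $\lambda:\R\to[0,\infty)$ we define
\[
q(s,a,y,r):=\int_s^th(u-s,a)\,g(u,y,r)\dd u,\qquad P(s,a,y,l):=\int_l^\infty q(s,a+r-l,y,r)\dd r
\]
and
\begin{align*}
U^t(s,x,\lambda)&:=\int_\R P\bigl(s,|x-y|,y,\lambda(y)\bigr)\dd y,\\
V^t(s,x,\lambda)&:=\partial_xU^t(s,x,\lambda)=\int_\R\sgn(x-y)\,\partial_aP\bigl(s,|x-y|,y,\lambda(y)\bigr)\dd y .
\end{align*}

\begin{lemma}\label{kernel}
Let $b:=\sqrt{t-s}\in(0,1]$.

(i) We have $|V^t|\le Cb$, and $V^t$ is Lipschitz continuous in $x$ with constant $C$.

(ii) The norms $|\partial_lP|_\kappa$ and $|\partial_l\partial_aP|_\kappa$ are bounded by integrable functions of $a$ which depend only on $b$. The $L^2$-norms of these functions are at most $Cb^{1/2}$ and $Cb^{-1/2}$, respectively.

(iii) Let $m>0$ and $s<s'\le\min(t,s+m^2)$. Suppose that $|\lambda-\lambda'|\le m$ and that $\lambda=\lambda'$ outside an interval of length $m$. Then $W:=V^t(s,\cdot,\lambda)-V^t(s',\cdot,\lambda')$ satisfies
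\[
\|W\|_\infty+m\|W'\|_\infty\le Cm(m/b)^{2\beta}.
\]
\end{lemma}

\begin{proof}
Put $w_j(a):=b^{-j}(a/b)^{2\beta-j}e^{-a/b}$. For all $\tau>0$ we have
\[
\bigl|g(s+\tau,y,\cdot)\ind_{\{\tau<b^2\}}-g(s,y,\cdot)\bigr|_\kappa\le(\tau/b^2)^\beta .
\]
For $j\ge1$ we also have $\int\partial_a^jh(\tau,a)\dd\tau=0$ and $\int|\partial_a^jh(\tau,a)|\tau^\beta\dd\tau=Ca^{2\beta-j}$. We use these facts for $a\le b$, and the Gaussian decay of $h$ for $a>b$. The result is $|q|_\kappa\le Ce^{-a/b}$ and $|\partial_a^jq|_\kappa\le Cw_j$ for $1\le j\le4$. Integration gives
\[
|\partial_aP|_\kappa\le Ce^{-a/b},\qquad|\partial_a^{j+1}P|_\kappa\le Cw_j,\quad 1\le j\le3 .
\]
Furthermore,
\[
\partial_lP=-q-\partial_aP,\qquad\partial_sP=-\tfrac12\partial_a^2P,\qquad
\partial_xV^t=2\,\partial_aP(s,0+,x,\lambda(x))+\int\partial_a^2P\dd y ,
\]
the last identity holding in the sense of distributions. This proves (i) and (ii). The assumption $\beta>1/4$ is exactly what makes $w_1$ square integrable.

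If $b\le2m$, then (iii) follows from (i). Otherwise $t-u$ is comparable with $b^2$ for $u\in[s,s']$. For each $y$, the increment of $\partial_a^2P$ is then at most $C\min(w_1,mw_2+m^2w_3)$. The integral of this bound over $a>0$ is at most $C(m/b)^{2\beta}$, and it also dominates the increment of $\partial_aP$ at $a=0+$. This gives the estimate of $W'$. As for $W$, changing $s$ contributes at most $C\int_0^\infty a\min(w_1,m^2w_3)\dd a$, and changing $\lambda$ contributes at most $Cm\int_0^mw_1\dd a$. Both are bounded by $Cm(m/b)^{2\beta}$.
\end{proof}

\begin{proposition}\label{repr}
Let $X$ be a Wiener process with a bounded adapted drift and $L_u:=L^X(u,\cdot)$. For $0\le s\le t\le1$,
\[
\int_s^tg(u,X_u,\Lambda_u^X)\dd u=U^t(s,X_s,L_s)+\int_s^tV^t(u,X_u,L_u)\dd X_u,\qquad\Pp\text{-a.s.}
\]
\end{proposition}

\begin{proof}
By (A.1) we may assume that the drift is zero. Fix $y$ and $r>0$. By Tanaka's formula, $R_u:=|X_u-y|+r-L_u(y)$ has the differential $\sgn(X_u-y)\dd X_u$. Its first zero $S$ is the time at which $L_\cdot(y)$ reaches $r$. Since $\partial_sq+\frac12\partial_a^2q=0$, on $\{L_s(y)<r\}$ we have
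\[
g(S,y,r)\ind_{\{S<t\}}=q(s,R_s,y,r)+\int_s^t\ind_{\{L_u(y)<r\}}\,\partial_aq(u,R_u,y,r)\sgn(X_u-y)\dd X_u .
\]
The $L^2$-norm of the stochastic integral is at most $\Pp(L_t(y)\ge r)^{1/2}$, which is integrable in $(y,r)$. We may therefore integrate over $y$ and $r$ by the stochastic Fubini theorem. On the left we get $\int_\R\int_s^tg(u,y,L_u(y))\,L^X(\mathrm du,y)\dd y$, and (A.2) finishes the proof.
\end{proof}

\section{Exponents above 1/4 -- Existence and Uniqueness}\label{s4}

Let $\ph$ satisfy the assumptions of Theorem \ref{main}(i). We may take $x_0=0$. By interpolation, $\ph/M\in\mathcal G$ for some $M\ge1$, some small $\kappa>0$ and a possibly smaller $\beta\in(1/4,1/2)$. In this section $C$ may depend on $M$, $\kappa$ and $\beta$.

Let $X^0$ and $X^1$ be two solutions with the same $B$, and let $\ph^i_t:=\ph(t,X^i_t,\Lambda^{X^i}_t)$. We put
\[
D:=X^1-X^0,\qquad X^\theta:=X^0+\theta D,\qquad L_t^\theta:=L^{X^\theta}(t,\cdot),\qquad\theta\in[0,1].
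\]
Let $\nu:=(\beta-1/4)/4$ and $\rho\in(0,1]$. We denote by $\sigma$ the minimum of $\rho$ and the first time $t$ at which one of the following reaches $1$:
\begin{itemize}
\item $|X_t^i|$ or $|\int_0^t\ph^i_s\dd B_s|$, $i=0,1$;
\item the $(1/2-\nu)$-H\"older seminorm on $[0,t]$ of $X^0$, of $X^1$, or of $s\mapsto L^0_s$ with respect to the supremum norm;
\item $\int_0^1\sup_yL_t^\theta(y)\dd\theta$.
\end{itemize}
By (A.1) and (A.3) these processes are continuous and start at zero. Hence $\sigma>0$ a.s. No constant below depends on $\rho$.

For a process $Z$ we write $\|Z\|^2:=\E\int_0^\sigma|Z_t|^2\dd t$. We set $J_t(g):=0$ for $t\le0$ and
\[
J_t(g):=\int_0^t\bigl(g(s,X^1_s,\Lambda_s^{X^1})-g(s,X^0_s,\Lambda_s^{X^0})\bigr)\dd s,\qquad t>0,
\]
so that $D=J(\ph)$. Finally, let
\[
\Delta_0:=\sup_{g\in\mathcal G}\|J(g)\|,\qquad\Delta:=\sup_{g\in\mathcal G}\;\sup_{0<\delta\le\rho}\delta^{-1/4}\|J_\cdot(g)-J_{\cdot-\delta}(g)\| .
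\]
Clearly $\Delta\le2$. Choosing $\delta=\rho$, we find
\begin{equation}\label{small}
\|D\|\le M\Delta_0,\qquad\Delta_0\le\rho^{1/4}\Delta .
\end{equation}

\begin{proposition}\label{lip}
Let $F_s(x,\lambda)=\int G(s,x,y,\lambda(y))\dd y$ be defined for bounded continuous $\lambda\ge0$, where $G$ is Borel, $H$-valued and continuously differentiable in its last variable. Suppose that $F$ is Lipschitz continuous in $x$ with constant $K$, and that $g:=\partial_lG$ has an integrable majorant $k$ with $\|k\|_{L^2}\le K$. Then
\[
\|F(X^1,L^1)-F(X^0,L^0)\|\le CK\Delta_0 .
\]
\end{proposition}

\begin{proof}
We average $G$ over small shifts $(x',y',l')$, $l'\ge0$, of its last three variables against a smooth density. This replaces $F_s(x,\lambda)$ by an average of $F_s(x+x',\lambda(\cdot-y')+l')$. The hypotheses are preserved, and the new functionals converge pointwise to $F$. By Fatou's lemma we may thus assume that $F$ is smooth in $x$ and that $g$ has bounded derivatives of all orders in $(x,y,l)$.

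Let $L_s^{\theta,\eps}(y):=\int_0^s\eta_\eps(X^\theta_u-y)\dd u$ and $\chi_\eps(x):=\int_{-\infty}^x\eta_\eps$. Let $N^\theta$ and $O^\theta$ be defined as in Section \ref{s2}, with $X^\theta$ and $D\ind_{[0,\sigma]}$. For $s\le\sigma$, It\^o's formula for $D_s\chi_\eps(X_s^\theta-y)$ yields
\[
\partial_\theta L^{\theta,\eps}_s(y)=2R_s^\theta(y)-2N^\theta_s(y),\qquad R^\theta_s(y):=D_s\chi_\eps(X^\theta_s-y)-\int_0^s\chi_\eps(X^\theta_u-y)\dd D_u .
\]
Therefore $F_s(X^1_s,L_s^{1,\eps})-F_s(X_s^0,L_s^{0,\eps})$ is equal to
\begin{equation}\label{lin}
\int_0^1\Bigl(D_s\,\partial_xF_s(X^\theta_s,L^{\theta,\eps}_s)+2\int_{-2}^2g\bigl(s,X_s^\theta,y,L_s^{\theta,\eps}(y)\bigr)\bigl(R_s^\theta(y)-N^\theta_s(y)\bigr)\dd y\Bigr)\dd\theta .
\end{equation}
The first term has norm at most $K\|D\|$.

Next we consider $R^\theta$. The integral in its definition differs from $J_s(\chi_\eps(\cdot-y)\ph)$ by at most
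\[
M\int_0^1\!\!\int_0^s|D_u|\,\eta_\eps(X_u^{\theta'}-y)\dd u\dd\theta' .
\]
By the Cauchy--Schwarz inequality and the definition of $\sigma$, the squared $L^2(\mathrm dy)$-norm of this expression is at most $M^2\int_0^sD_u^2\dd u$. Since $\chi_\eps(\cdot-y)\ph/M\in\mathcal G$, we get $\int_{-2}^2\|R^\theta(y)\|^2\dd y\le C\Delta_0^2$. So the term containing $R^\theta$ has norm at most $CK\Delta_0$.

To treat $N^\theta$, we switch off the drift of $X^\theta$ after $\sigma$. Then $X^\theta$ is a Wiener process under a measure $\mathbf Q^\theta$ whose density lies between $1/C$ and $C$, again by the definition of $\sigma$. Theorem \ref{core} gives $\|O^\theta(g)\|\le CK\|D\|$. It remains to replace $L^{\theta,\eps}$ by $L^\theta$ in the last term of \eqref{lin}. We show that the error tends to zero in $L^1(\mathbf Q^\theta)$ for each $(s,\theta)$, and is bounded there uniformly. The assertion then follows from Fatou's lemma and \eqref{small}.

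We drop the index $\theta$. By Tanaka's formula,
\[
L_s(y)-L^\eps_s(y)=Z_s(y)+O(\eps),\qquad Z_s(y):=\int_0^s\zeta_\eps(X_u-y)\dd X_u ,
\]
where $\zeta_\eps:=2(\chi_\eps-\ind_{(0,\infty)})$ is a.e.\ odd, bounded by $1$ and supported by $[-\eps,\eps]$. In every $L^p$, uniformly in $y$, the variable $Z_s(y)$ is of order $\eps^{1/2}$ and $N_s(y)$ is of order $\eps^{-1/2}$. By Taylor's formula the error is therefore, up to its sign and a term of order $\eps^{1/2}$,
\[
2\int_{-2}^2\partial_lg(s,X_s,y,L_s(y))\,Z_s(y)N_s(y)\dd y .
\]
The products $Z_s(y)N_s(y)$ are bounded in $L^2$. The first factor is bounded, continuous in $y$ and independent of $\eps$. Approximating it by step functions, we only have to show that $\int_IZ_s(y)N_s(y)\dd y\to0$ in $L^2$ for each interval $I$.

The variables $Z_s(y)N_s(y)-\langle Z(y),N(y)\rangle_s$ are bounded in $L^2$, and they are orthogonal for points more than $2\eps$ apart. Their integral over $I$ tends to zero. The integral of the brackets is
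\[
\int_0^{s\wedge\sigma}D_u\int_I(\zeta_\eps\eta_\eps)(X_u-y)\dd y\dd u .
\]
The inner integral is bounded by $1$. Since $\zeta_\eps\eta_\eps$ is odd, it vanishes unless $X_u$ is within $\eps$ of an end point of $I$. Hence this term tends to zero as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $g\in\mathcal G$, $0<\delta\le\rho$, $t\le\sigma$ and $s:=(t-\delta)^+$. Put $V_u:=V^t(u,\cdot,L^0_u)$. By Proposition \ref{repr}, $J_t(g)-J_{t-\delta}(g)=I^1_t+I^2_t+I^3_t$, where
\begin{align*}
I^1_t&:=U^t(s,X^1_s,L^1_s)-U^t(s,X^0_s,L^0_s),\\
I^2_t&:=\int_s^t\bigl(V^t(u,X^1_u,L^1_u)-V^t(u,X^0_u,L^0_u)\bigr)\dd X^1_u,\qquad
I^3_t:=\int_s^tV_u(X^0_u)\dd D_u .
\end{align*}
By Lemma \ref{kernel}, Proposition \ref{lip} applies to $F_u=U^{u+\delta}(u,\cdot,\cdot)$ with $K=C\delta^{1/4}$, and to $F_u=V^{u+\tau}(u,\cdot,\cdot)$ with $K=C\tau^{-1/4}$. Using also It\^o's isometry and the boundedness of the drift, we obtain
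\[
\|I^1\|\le C\delta^{1/4}\Delta_0,\qquad\|I^2\|^2\le C\Delta_0^2\int_0^\delta\tau^{-1/2}\dd\tau\le C\delta^{1/2}\Delta_0^2 .
\]

Since $V_u$ is Lipschitz continuous, $I^3$ differs from
\[
I^4_t:=\int_s^t\bigl(V_u(X^1_u)\ph^1_u-V_u(X^0_u)\ph^0_u\bigr)\dd u
\]
by a process of norm at most $C\delta\|D\|$. Let $\delta_n:=2^{-n}\delta$. We approximate $V_u$ by rounding $u$ up to the grid $t-\delta_n\mathbb N_0$, and telescope in $n$. As $V_t=0$, this gives
\begin{equation}\label{dyadic}
I^4_t=\sum_{n\ge1}\ \sum_{j<2^n,\ j\text{ odd}}\bigl(J_v(W\ph)-J_{v-\delta_n}(W\ph)\bigr),\qquad v=t-j\delta_n,\quad W=V_v-V_{v+\delta_n},
\end{equation}
where terms with $v\le0$ are zero.

The function $W$ is random, so we express it through a deterministic one. Let $m:=\delta_n^{1/2-\nu}$ and
\[
e_n(x)(z):=(2m)^{-1/2}\,\ind_{\{0<x-z\le m\}}\Bigl(1,\ 1-\frac{x-z}m\Bigr).
\]
Then $e_n(x)$ lies in the unit ball of $L^2(\R;\R^2)\cong H$, and so $e_n\ph/M\in\mathcal G$. Integration by parts shows that
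\[
W(x)=(2m)^{1/2}\int\bigl(W(z)/m,\ W'(z)\bigr)\cdot e_n(x)(z)\dd z .
\]
For the points $x$ visited by $X^0$ or $X^1$ during $[v-\delta_n,v]$, only a set of $z$ of measure at most $4m$ is involved. By the definition of $\sigma$, Lemma \ref{kernel}(iii) applies to $W$ with $b^2=j\delta_n$. Hence the general term of \eqref{dyadic} is bounded by
\[
C\,\delta_n^{1/2-2\nu}j^{-\beta}\,\bigl|J_v(e_n\ph)-J_{v-\delta_n}(e_n\ph)\bigr| .
\]
Since $\beta-1/4>2\nu$, it follows that
\[
\|I^4\|\le C\Delta\sum_{n\ge1}2^{n(1-\beta)}\delta_n^{3/4-2\nu}\le C\delta^{3/4-2\nu}\Delta\le C\delta^{1/2}\Delta .
\]
Collecting these bounds and using \eqref{small}, we arrive at $\Delta\le C\rho^{1/4}\Delta$. For small $\rho$ this forces $\Delta=0$, so that $X^0=X^1$ on $[0,\sigma]$.

Now let $S$ be the infimum of the times at which $X^0\ne X^1$, and put $T:=S\wedge n$. Conditionally on the paths up to $T$, the processes $X^i_{T+\cdot}-X^0_T$ are solutions for the drift function
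\[
(t,x,l)\mapsto\ph\bigl(T+t,\ X^0_T+x,\ L^0_T(X^0_T+x)+l\bigr),
\]
which satisfies the same assumptions. They agree for a positive time, and so $S>S\wedge n$ a.s.\ for every $n$. This proves pathwise uniqueness. Strong existence follows from (A.1) and the Yamada--Watanabe theorem (\cite{RY}, Ch.~IX, \S1).
\end{proof}

\section{Exponents below 1/4 -- Non-existence of Strong Solutions}\label{s5}

We fix $\beta\in(0,1/4)$ and put $\gamma:=(1/4-\beta)/100$. We construct a random drift function, independent of $B$, which amplifies arbitrarily small differences between two solutions.

For a small $\tau>0$ let
\[
n:=\lceil\tau^{100\gamma-1}\rceil,\qquad s:=\tau^{\beta+5/4},\qquad\text{so that}\qquad n\tau\asymp\tau^{100\gamma},\quad s\sqrt n\asymp\tau^{1-50\gamma}.
\]
Let $\psi(u):=(1-|u|)^+$ and $\vartheta(u):=\min(u,1-u)$. The functions
\[
\psi_i(x,l):=\psi(x/\tau-i_1)\,\psi(l/\sqrt\tau-i_2),\qquad i=(i_1,i_2)\in\mathbb Z^2,
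\]
form a partition of unity. A \emph{stage of scale $\tau$} occupies a time interval $[a,a']$ of length at least $2\tau^\gamma$. It uses the following independent random variables: an exponential time $T$ with mean $2\tau^{2\gamma}$, an integer $n_*$ uniformly distributed on $\{0,\dots,n-1\}$, and fair signs $\xi_{j,i}$. Put $t_j:=a+T+j\tau$. If $T\le\tau^\gamma$, we define
\[
\ph(t,x,l):=\tau^\beta\,\vartheta\Bigl(\frac{t-t_j}\tau\Bigr)\sum_i\xi_{j,i}\,\psi_i(x,l),\qquad t\in[t_j,t_{j+1}],\quad 0\le j<n_* .
\]
In all other cases $\ph$ vanishes during the stage. We refer to $[t_j,t_{j+1}]$ as \emph{step} $j$.

Let $r:=(1-25\gamma)/(1-40\gamma)>1$ and $\tau_k:=\exp(-r^k)$. Then
\begin{equation}\label{scales}
\tau_k^{1-40\gamma}=\tau_{k-1}^{1-25\gamma}.
\end{equation}
For all $k$ larger than a large $k_0$, we place independent stages of scale $\tau_k$ on the intervals $[2^{-k},2^{-k+1}]$. At all other times we put $\ph=0$. Every realization of $\ph$ satisfies \eqref{rough}.

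From now on we suppose, to obtain a contradiction, that for every $\ph$ satisfying \eqref{rough} there is a strong solution $\Psi_\ph(B)$ with $x_0=0$. By (A.1) the law of $(\Psi_\ph(B),B)$ depends measurably on the random parameters, so $\Psi$ has a jointly measurable version. Also by (A.1), two drifts which agree up to time $t$ have strong solutions which agree a.s.\ up to time $t$. For $m>k_0$ we set
\[
X:=\Psi_\ph(B),\qquad Y:=\Psi_\ph(B+f_m),\qquad D:=Y-X,\qquad f_m(t):=3\min(t,2^{-m}).
\]
By the Cameron--Martin theorem $Y$ is well defined. After time $2^{-m}$ it satisfies the same stochastic differential equation as $X$.

\begin{proposition}\label{amplify}
For the stage of scale $\tau=\tau_k$ on $[a,a']=[2^{-k},2^{-k+1}]$, where $k_0<k\le m$, we have
\[
\Pp\bigl(|D_a|\ge\tau^{1-25\gamma},\ |D_{a'}|<\tau^{1-40\gamma}\bigr)\le C\tau^\gamma ,
\]
with $C$ depending only on $\beta$.
\end{proposition}

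We prepare the proof by three lemmas. In them, the stage is modified so that all $n$ steps are carried out. The value $D_{a'}$ for the original drift is then the value $D_{t_j}$ for the modified one, taken at the independent index $j=n_*$. All statements about the steps refer to the event $\{T\le\tau^\gamma\}$, whose complement has probability at most $C\tau^\gamma$.

Let $\mathcal H_j$ be generated by the parameters of the earlier stages, by $T$, by the signs of the steps before $j$ and by $B$ up to time $t_j$. The paths of $X$ and $Y$ up to $t_j$ are $\mathcal H_j$-measurable, and the signs $\xi_{j,\cdot}$ are independent of $\mathcal H_j$.

\begin{lemma}\label{onestep}
Let $Z\in\{X,Y\}$, let $A\subseteq\R$ be a Borel set, and put
\[
F_j:=\int_{t_j}^{t_{j+1}}\ind_A(Z_t)\,\ph(t,Z_t,\Lambda^Z_t)\dd t .
\]
Then $\E[F_j^2\mid\mathcal H_j]\le Cs^2$ and $|\E[F_j\mid\mathcal H_j]|\le Cs\sqrt\tau$. Consequently,
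\[
\E\max_{j\le n}|F_0+\dots+F_{j-1}|^2\le Cns^2\le C\tau^{2-100\gamma}.
\]
\end{lemma}

\begin{proof}
We condition on $\mathcal H_j$. We have $F_j=\tau^\beta\sum_i\xi_{j,i}\mu_i$, where $\mu_i\ge0$ is the integral of $\ind_A(Z)\,\vartheta\,\psi_i(Z,\Lambda^Z)$ over the step. Let $\bar\E$ refer to the law under which $Z$ continues as a Wiener process independent of $\xi_{j,\cdot}$. By (A.1), the true law of the path and the signs has a density $\mathcal Z$ with
\begin{equation}\label{dens}
\bar\E\bigl[(\mathcal Z-1)^2\mid\xi_{j,\cdot}\bigr]\le2\tau .
\end{equation}
Let $\lambda$ be the local time gained by $Z$ during the step. Then $\bar\E F_j=0$ and
\[
\bar\E F_j^2=\tau^{2\beta}\sum_i\bar\E\mu_i^2\le\tau^{2\beta}\sum_{i_1}\bar\E\Bigl(\int\psi(y/\tau-i_1)\lambda(y)\dd y\Bigr)^2\le\tau^{2\beta+1}\,\bar\E\int\lambda^2\dd y=Cs^2 .
\]
Together with \eqref{dens} and $|F_j|\le\tau^{\beta+1}$, this gives the first two bounds. The last one follows from Doob's inequality and $n\tau\le1$.
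\end{proof}

Let $K_t(y):=L^Y(t,y)-L^X(t,y)$ and $v:=\tau^{1/2-2\gamma}$, and let $|E_j|$ be the Lebesgue measure of
\[
E_j:=\bigl\{y:\ |y-X_{t_j}|\le2\sqrt\tau,\ |K_{t_j}(y)|\le v\bigr\}.
\]
We call step $j$ \emph{good} if $|E_j|\le\tau^{1/2+\gamma}$ and
\begin{equation}\label{osc}
|L^X(t_j,y)-L^X(t_j,y')|\le\tau^{1/2-\gamma}\qquad\text{whenever }|y-y'|\le2\tau .
\end{equation}
This event belongs to $\mathcal H_j$. Finally, let $\Omega_0:=\{\tau^{1-25\gamma}\le|D_a|\le\tau^{1-52\gamma}\}$.

\begin{lemma}\label{good}
For every $j<n$ we have $\Pp(\Omega_0,\text{ step $j$ is not good})\le C\tau^\gamma$.
\end{lemma}

\begin{proof}
We first show that, for almost every $u\in\R$,
\begin{equation}\label{anti}
\Pp\bigl(\Omega_0,\ |K_{t_0}(X_{t_0}+u)|\le8v\bigr)\le C\tau^{10\gamma}+|u|\tau^{-\gamma}.
\end{equation}
There is no drift on $[a,t_0]$. Therefore $K_{t_0}(y)=K_a(y)+\lambda(y-D_a)-\lambda(y)$, where $\lambda$ is the local time gained by $X$ on this interval. We condition on the past at time $a$, and multiply space and local time by $\tau^{-\gamma}$ and time by $\tau^{-2\gamma}$. We obtain a Wiener process killed at rate $1/2$. The two levels are now at a distance $d\in[\tau^{1-26\gamma},\tau^{1-53\gamma}]$, and $u$ and $v$ become $\hat u=u\tau^{-\gamma}$ and $\hat v=\tau^{1/2-3\gamma}$.

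Fix $y$ and suppose that it is hit. Let $N$ be the number of completed excursions from $y$ which reach the second level. By excursion theory, $N$ is independent of the end point and $\Pp(N=i)=(1-e^{-2d})e^{-2di}$. Given $N$, the local times of these excursions at the second level are independent exponential variables with mean $1-e^{-2d}$. They are independent of $\lambda(y)$, of the end point and of the remaining local time at the second level. For $N\ge1$ their sum has a density bounded by $C/(d\sqrt N)$. Hence, given the end point, the probability of $|K_{t_0}(y)|\le8v$ is at most
\[
C\bigl(d+\hat v/\sqrt d\bigr)\le C\tau^{10\gamma}.
\]
We take $y=z+\hat u$ and integrate over the end point $z$. For a path started at $x$, the density of hitting $y$ and ending at $z$ is $\frac12e^{-|x-y|-|y-z|}$. So the level $z+\hat u$ is missed with probability $1-e^{-|\hat u|}$. This proves \eqref{anti}.

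Next we show that $K$ changes little during the steps. Let $\Omega_1$ be the part of $\Omega_0$ on which \eqref{osc} holds and
\[
\sup_{[t_0,t_n]}|D|\le2\tau^{1-52\gamma},\qquad\sup_y\bigl(L^X(t_n,y)-L^X(t_0,y)\bigr)\le\tau^{49\gamma},\qquad\sup_{[0,1]}|X|\le\tau^{-\gamma}.
\]
By Lemma \ref{onestep}, (A.1), (A.3) and scaling, $\Pp(\Omega_0\setminus\Omega_1)\le C\tau^\gamma$. Tanaka's formula gives
\[
|K_{t_j}(y)-K_{t_0}(y)|\le2\bigl(|D_{t_j}|+|D_{t_0}|+|M(y)|+|S^X(y)|+|S^Y(y)|\bigr),
\]
where
\[
M(y):=\int_{t_0}^{t_j}\bigl(\ind_{\{Y>y\}}-\ind_{\{X>y\}}\bigr)\dd B,\qquad S^Z(y):=\int_{t_0}^{t_j}\ind_{\{Z>y\}}\,\ph(t,Z,\Lambda^Z)\dd t .
\]
On $\Omega_1$ the quadratic variation of the stochastic integral is at most $4\tau^{1-3\gamma}$. Hence $\Pp(\Omega_1,|M(y)|>v)\le2\exp(-\tau^{-\gamma}/8)$. By Lemma \ref{onestep}, $\Pp(|S^Z(y)|>v)\le C\tau^{3/4}$. On $\Omega_1$, the set of $y\in[-2\tau^{-\gamma},2\tau^{-\gamma}]$ with $|K_{t_j}(y)-K_{t_0}(y)|>7v$ thus has expected measure at most $C\tau^{3/4-\gamma}$.

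All other points of $E_j$ satisfy $|K_{t_0}(y)|\le8v$. By (A.1), the conditional law of $X_{t_j}-X_{t_0}$ given $\mathcal H_0$ is within $C\tau^{50\gamma}$ of the centred normal law with variance $j\tau$, in total variation. Using \eqref{anti}, we conclude that
\[
\tau^{-1/2}\,\E\bigl[|E_j|;\Omega_1\bigr]\le C\bigl(\tau^{1/4-\gamma}+\tau^{10\gamma}+\tau^{49\gamma}\bigr)\le C\tau^{10\gamma}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{variance}
If step $j$ is good, then $\E[(D_{t_{j+1}}-D_{t_j})^2\mid\mathcal H_j]\ge cs^2\tau^\gamma$.
\end{lemma}

\begin{proof}
We condition on $\mathcal H_j$ and use the notation of Lemma \ref{onestep} with $A=\R$. Then $D_{t_{j+1}}-D_{t_j}=F^Y_j-F^X_j$. Let $\mathcal I$ be the set of indices $i$ for which $\psi_i$ does not vanish identically on
\[
\mathcal R:=\bigl\{(y,l):\ |y-X_{t_j}|\le\sqrt\tau,\ 0\le l-L^X(t_j,y)\le\sqrt\tau\bigr\},
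\]
and let $\Gamma:=\sum_{i\in\mathcal I}\xi_{j,i}$. By \eqref{osc}, $\E\Gamma^2=\#\mathcal I\le C\tau^{-1/2-\gamma}$. By \eqref{dens}, for $Z\in\{X,Y\}$,
\[
\Bigl|\E[F_j^Z\Gamma]-\tau^\beta\,\bar\E\sum_{i\in\mathcal I}\mu_i^Z\Bigr|\le Cs\sqrt\tau\,(\#\mathcal I)^{1/2}\le C\tau^{\beta+3/2-\gamma/2}.
\]
Under the reference law, $(X,\Lambda^X)$ stays in $\mathcal R$ during the whole step with a probability which is bounded away from zero, by scaling. So $\bar\E\sum_{\mathcal I}\mu^X_i\ge c\tau$.

If $\psi_i(y,l)>0$ for some $i\in\mathcal I$, then $|y-X_{t_j}|\le2\sqrt\tau$ and, by \eqref{osc}, $|l-L^X(t_j,y)|\le v/2$. Therefore $(Y_t,\Lambda_t^Y)$ can be such a point only if $Y_t\in E_j$, or if $Y$ gains local time at least $v/2$ at some level during the step. It follows that
\[
\bar\E\sum_{i\in\mathcal I}\mu_i^Y\le C\sqrt\tau\,|E_j|+C\tau\cdot\sqrt\tau/v\le C\tau^{1+\gamma}.
\]
For small $\tau$ we obtain $\E[(F^X_j-F^Y_j)\Gamma]\ge c\tau^{\beta+1}$. The Cauchy--Schwarz inequality now gives $\E(F_j^X-F^Y_j)^2\ge c\tau^{2\beta+5/2+\gamma}$, as claimed.
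\end{proof}

\begin{proof}[Proof of Proposition \ref{amplify}]
Let $\delta:=\tau^{1-40\gamma}$. We have to bound the average over $j<n$ of $\Pp(|D_a|\ge\tau^{1-25\gamma},|D_{t_j}|<\delta)$. By Lemma \ref{onestep} and Chebyshev's inequality, the event $\{|D_a|>\tau^{1-52\gamma}\}$ contributes at most $C\tau^{4\gamma}$. In view of Lemma \ref{good}, it remains to deal with the good steps.

Let $\Phi$ be an even convex function with $\Phi''=2\cdot\ind_{[-2\delta,2\delta]}$, so that $|\Phi'|\le4\delta$. Since $|D_{t_{j+1}}-D_{t_j}|\le2\tau\le\delta$,
\[
\Phi(D_{t_{j+1}})-\Phi(D_{t_j})\ge\Phi'(D_{t_j})(D_{t_{j+1}}-D_{t_j})+\ind_{\{|D_{t_j}|\le\delta\}}(D_{t_{j+1}}-D_{t_j})^2 .
\]
We sum over $j$ and take expectations. Lemmas \ref{onestep} and \ref{variance} yield
\[
cs^2\tau^\gamma\sum_{j<n}\Pp\bigl(\text{step $j$ is good},\ |D_{t_j}|\le\delta\bigr)\le4\delta\bigl(\E|D_{t_n}-D_{t_0}|+Cns\sqrt\tau\bigr)\le C\delta s\sqrt n .
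\]
The average of these probabilities is therefore at most $C\delta\tau^{-\gamma}/(s\sqrt n)\le C\tau^{9\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $|\ph|\le1$, we have $|D_{2^{-m}}|\ge2^{-m}\ge\tau_m^{1-25\gamma}$. We apply Proposition \ref{amplify} for $k=m,\dots,k_0+1$ and use \eqref{scales}. If $k_0$ is large enough, then for all $m>k_0$,
\[
\Pp\bigl(|D_{2^{-k_0}}|\ge\tau_{k_0}^{1-25\gamma}\bigr)\ge1-C\sum_{k>k_0}\tau_k^\gamma\ge\frac12 .
\]
On the other hand, the Cameron--Martin norm of $f_m$ tends to zero. Thus $B+f_m\to B$ uniformly, and the laws converge in total variation. By Lusin's theorem, $\Psi_\ph(B+f_m)\to\Psi_\ph(B)$ in probability for each $\ph$. Hence $D_{2^{-k_0}}\to0$ in probability, a contradiction.

So there is a function $\ph$ satisfying \eqref{rough} for which no strong solution exists. As a weak solution exists, the Yamada--Watanabe theorem shows that pathwise uniqueness fails.
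\end{proof}

\section*{Appendix}

The following facts are standard; see \cite{RY}, Chapters VI, VIII, IX and XII. Let $X$ be a Wiener process with an adapted drift bounded by $M$, and let $L=L^X$.

\medskip\noindent\textbf{(A.1)} On $[0,1]$, the process $X$ is a Wiener process under an equivalent measure. All moments of the density and of its reciprocal are bounded in terms of $M$. For bounded Borel $\ph$, Eq.~\eqref{sde} has a solution and the law of $(X,B)$ is unique. On $[0,\tau]$, the law of $X$ has the density
\[
\mathcal Z=\exp\Bigl(\int_0^\tau\ph(t,X_t,\Lambda^X_t)\dd X_t-\frac12\int_0^\tau\ph(t,X_t,\Lambda_t^X)^2\dd t\Bigr)
\]
with respect to Wiener measure. If $|\ph|\le1$ and $\tau\le1$, the variance of $\mathcal Z$ under Wiener measure is at most $e^\tau-1\le2\tau$.

\medskip\noindent\textbf{(A.2)} For bounded Borel $f$, the occupation times formula and Tanaka's formula read
\begin{align*}
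\int_0^tf(u,X_u)\dd u&=\int_\R\int_0^tf(u,y)\,L(\mathrm du,y)\dd y,\\
L(t,y)&=2(X_t-y)^+-2(X_0-y)^+-2\int_0^t\ind_{\{X_u>y\}}\dd X_u .
\end{align*}
The first holds a.s.\ for all $f$ simultaneously.

\medskip\noindent\textbf{(A.3)} For every exponent smaller than $1/2$, the H\"older norms of $X-X_0$ on $[0,1]$ and of $L$ on $[0,1]\times\R$ have finite moments of all orders, bounded in terms of $M$.

\medskip\noindent\textbf{(A.4)} For a Wiener process started at $x$, and with $a:=|x-y|+|z-y|$,
\[
\Pp_x\bigl(X_\tau\in\mathrm dz,\ L(\tau,y)\in\mathrm dr\bigr)=h(\tau,a+r)\dd z\dd r+\bigl(p_\tau(z-x)-p_\tau(a)\bigr)\dd z\,\delta_0(\mathrm dr).
\]
Moreover, $|\partial_ah(\tau,a)|\le C\tau^{-3/2}e^{-a^2/4\tau}$.

\medskip\noindent\textbf{(A.5)} We have $\int_0^\infty e^{-\mu^2t/2}h(t,a)\dd t=e^{-\mu a}$ for $\mu\ge0$. For a Wiener process started at $v\in(0,d)$, the time of hitting $d$, on the event that $0$ is not hit before, has the density
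\[
\pi_v(t)=\sum_{j\ge0}\bigl(h(t,(2j+1)d-v)-h(t,(2j+1)d+v)\bigr).
\]
Its Laplace transform at $\mu^2/2$ is $\sinh(\mu v)/\sinh(\mu d)$.

\end{document}
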